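\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\Om{\Omega}\def\la{\lambda}\def\eps{\varepsilon}\def\vth{\vartheta}
\def\lc{\lesssim}\def\gc{\gtrsim}
\def\bbR{\mathbb R}\def\bbZ{\mathbb Z}\def\bbT{\mathbb T}\def\bbD{\mathbb D}
\def\cG{\mathcal G}\def\cM{\mathcal M}\def\cP{\mathcal P}\def\cE{\mathcal E}
\def\one{\mathbf 1}
\def\card{\operatorname{card}}\def\dist{\operatorname{dist}}
\def\Im{\operatorname{Im}}

\begin{document}
\title[Optimal mean square bounds for the lattice rest]
{Optimal mean square bounds for the lattice rest of rough convex domains
in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For planar convex domains with curvature bounded below we find the sharp
integrability condition on the curvature under which the lattice rest is
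$O(R^{1/2})$ in mean square on $[R,R+\log R]$. We also find the exact worst
case order on short intervals when no regularity is assumed. For almost every
rotation of an arbitrary convex domain we prove the bound $O(R^{1/2})$ on
intervals of length $\log R$.
\end{abstract}
\maketitle

\section{Introduction}

This paper continues the study, begun by Iosevich, Sawyer and Seeger
\cite{ISS2}, of the mean square lattice point discrepancy of rough convex
domains. Throughout, $\Om\subset\bbR^2$ is a bounded convex domain which has the
origin as an interior point. For $R\ge2$ and $0<h\le R$ put
\begin{gather*}
E_\Om(t)=\card(t\Om\cap\bbZ^2)-t^2\operatorname{area}(\Om),\\
\cG_\Om(R,h)=\Big(\frac1h\int_R^{R+h}|E_\Om(t)|^2dt\Big)^{1/2}.
\end{gather*}
We ask for which $\Om$ and $h$ one has
\begin{equation}\label{goal}
\cG_\Om(R,h)\le C_\Om R^{1/2}.
\end{equation}
For smooth boundaries of positive curvature, Nowak \cite{No1} proved
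\eqref{goal} with $h=R$, and Bleher's asymptotics \cite{B} show that the order
$R^{1/2}$ is exact. After Huxley's estimate \cite{Hu} for $h=1$, the range was
extended to $\log R\le h\le R$ in \cite{ISS1} and \cite{No2}.

To describe the rough case we identify $\bbR^2$ with $\mathbb C$. For
$I\subset\bbT=\bbR/2\pi\bbZ$ let $\sigma(I)$ be the length of the part of
$\partial\Om$ which has an outer normal $e^{i\theta}$ with $\theta\in I$. We say
that the \emph{curvature is bounded below} if
\begin{equation}\label{curv}
d\sigma\le C_0\,d\theta .
\end{equation}
This is equivalent to the cap condition (1.7) of \cite{ISS2}, see \S2. Corners
are allowed. If the unit tangent is an absolutely continuous function of
arclength, \eqref{curv} means that the curvature $\kappa$ is at least $1/C_0$
almost everywhere. The following results of \cite{ISS2} are, to our knowledge,
the best available for rough domains.
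\begin{itemize}
\item If \eqref{curv} holds, the tangent is absolutely continuous and
$\kappa\in L\log^{2+\eps}L$, then \eqref{goal} holds for $h\ge\log R$.
\item Under \eqref{curv} alone, \eqref{goal} holds for $h\ge R^{1/2}$, and
$\cG_\Om(R,h)=O((R\log R)^{1/2})$ for $h\ge1$. Whether the restriction
$h\ge R^{1/2}$ is needed was left open.
\item For almost every rotation of an arbitrary convex domain the mean square
discrepancy is $O(R^{1/2}(\log R)^{1+\eps})$ for $h\ge1$.
\end{itemize}
We shall improve all three statements.

Under \eqref{curv} there is exactly one boundary point $x(\theta)$ with outer
normal $e^{i\theta}$, and the image of $d\theta$ under $x$ is the curvature
measure of $\Om$. Our first theorem requires only that this measure has finite
logarithmic energy.

\begin{thm}\label{T1}
Assume \eqref{curv} and
\begin{equation}\label{energy}
\iint_{\bbT^2}\log^+\frac1{|x(\theta)-x(\phi)|}\,d\theta\,d\phi<\infty .
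\end{equation}
Then \eqref{goal} holds for $\log R\le h\le R$. Condition \eqref{energy} is
satisfied if the tangent is absolutely continuous and
$\kappa\in L\log^{1/2}L(\partial\Om)$.
\end{thm}

Condition \eqref{energy} also holds whenever the normal is H\"older continuous,
so the curvature measure may have a singular part. Without \eqref{energy} we
have the following bound.

\begin{thm}\label{T2}
Assume \eqref{curv}. Then
\[
\cG_\Om(R,h)^2\le CR\log\big(2+R^{1/2}/h\big),\qquad 1\le h\le R.
\]
Here $C$ depends only on $C_0$ and on the radii of the inscribed and
circumscribed discs centered at the origin.
\end{thm}

The next theorem shows that Theorem \ref{T2} gives the true order. It settles
the question from \cite{ISS2}: the restriction $h\gc R^{1/2}$ is necessary.
It also shows that neither the exponent $1/2$ nor the length $\log R$ in
Theorem \ref{T1} can be reduced. Say that $\Om$ \emph{fails for} a function
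$h(R)$ if
\[
\limsup_{R\to\infty}R^{-1/2}\cG_\Om(R,h(R))=\infty .
\]

\begin{thm}\label{T3}
{\rm(i)} There is $c>0$ such that, whenever $1\le h\le cR^{1/2}$, some smooth
domain satisfies $\cG_\Om(R,h)^2\ge cR\log(R^{1/2}/h)$. These domains satisfy
\eqref{curv} uniformly and lie between two fixed discs centered at the origin.

{\rm(ii)} If $1\le h(R)=o(R^{1/2})$, there is a domain with absolutely
continuous tangent and curvature bounded below which fails for $h(R)$.

{\rm(iii)} Let $\omega$ be positive and nondecreasing, with
$\omega(u)=o(\log^{1/2}u)$ as $u\to\infty$. There is a domain with absolutely
continuous tangent, curvature bounded below and
$\int_{\partial\Om}\kappa\,\omega(\kappa)\,ds<\infty$ which fails for $\log R$
and for every $R^\beta$ with $0\le\beta<1/2$.

{\rm(iv)} If $1\le h(R)=o(\log R)$, there is a $C^\infty$ domain of positive
curvature which fails for $h(R)$.
\end{thm}

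These examples depend on the position of the domain relative to the lattice.
After a generic rotation, the estimate known for smooth positively curved
domains holds with no loss and with no hypothesis on the boundary.

\begin{thm}\label{T4}
Let $\Om$ be any bounded convex domain with the origin in its interior. There is
a function $\mathcal C\in L^{2,\infty}(\bbT)$ such that, for all $R\ge2$ and
$0<h\le R$,
\[
\cG_{e^{-i\vth}\Om}(R,h)\le \mathcal C(\vth)\,R^{1/2}
\Big(1+\frac{\log R}h\Big)^{1/2}.
\]
In particular almost every rotation of $\Om$ satisfies \eqref{goal} for
$\log R\le h\le R$.
\end{thm}

For smooth boundaries of finite type this is in \cite{ISS1}. For general convex
domains it appears to be new even when $h=R$.

\medskip\noindent{\it Remark.} The space $L^{2,\infty}$ cannot be replaced by
$L^2$. For the square $(-1,1)^2$, rotated by a small angle $\vth$, one has
$E(t)\gc t$ if $1\le t\le c/|\vth|$ and the fractional part of $t$ lies in
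$[\frac1{10},\frac15]$. Hence $\mathcal C(\vth)\gc|\vth|^{-1/2}$. We do not
know whether $\log R$ can be shortened for almost every rotation. Nor do we
claim that \eqref{energy} is necessary for an individual domain.

\medskip\noindent{\it Structure of the paper:}
In \S2 we reduce matters, as in \cite{ISS2}, to weighted counts of pairs of
lattice points in thin annuli. Theorems \ref{T1} and \ref{T2} are deduced in
\S3 from two counting estimates, which are proved in \S4 and \S5. Theorem
\ref{T4} is proved in \S6 and \S7. There we use the spacing of Gaussian
rationals for the lower frequencies and Vinogradov's method for the higher ones.
The examples are constructed in \S8.

We write $e(u)=e^{2\pi iu}$ and
$\widehat F(\xi)=\int F(x)e(-\langle x,\xi\rangle)dx$. Dyadic numbers are
$1,2,4,\dots$. Implicit constants may depend on the two radii in Theorem
\ref{T2}, and on $C_0$ when \eqref{curv} is assumed.

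\section{The reduction to thin annuli}

In this section $\Om$ is arbitrary. Let $\rho$ be its Minkowski functional and
$\rho^*(\xi)=\sup_{x\in\Om}\langle x,\xi\rangle$ its support function. We fix
nonnegative Schwartz functions $\psi$ on $\bbR$ and $\Phi$ on $\bbR^2$ which
are at least $1$ on the ball of radius $2$ and have Fourier transforms supported
in the unit ball.

\medskip\noindent{\bf Caps.}
Let $f_\theta(u)=\sup\{v:(v+iu)e^{i\theta}\in\Om\}$. This is a concave function
on a bounded interval. Put
\[
m(\theta,\delta)=\big|\{u:f_\theta(u)\ge\rho^*(e^{i\theta})-\delta\}\big|,
\]
a concave nondecreasing function of $\delta\ge0$. Let $B(\theta,\eta)$ be the
closed ball of radius $\eta$ in $\bbT$. Separating the sets where
$|f_\theta'|\le\eta$ and $|f_\theta'|>\eta$, we get
\begin{equation}\label{cap}
m(\theta,\delta)\le\sigma(B(\theta,\eta))+2\delta/\eta,\qquad\eta>0.
\end{equation}
Thus \eqref{curv} implies that chords cutting off caps of depth $\delta$ have
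length $O(\delta^{1/2})$, which is the condition in \cite{ISS2}. Conversely, an
arc with chord length $l$ on which the normal turns by $\alpha\le1$ has depth at
most $l\alpha$. The cap condition then gives $l\lc\alpha$, and \eqref{curv}
follows.

For $\la>0$ define
\[
\eta_\la(\theta)=\min\{\eta>0:\eta\,\sigma(B(\theta,\eta))\ge1/\la\},\qquad
a_\la=\frac{\la^{-1/2}}{\eta_\la},\qquad a_*=\sup_\la a_\la .
\]
Let $\cP_\eta(u)=\eta(\eta+|u|)^{-2}$, where $|u|$ is the distance to $0$ in
$\bbT$. Let $\cM$ be the uncentered Hardy--Littlewood maximal operator on
$\bbT$.

\begin{lem}\label{Lcap}
{\rm(i)} $m(\theta,1/\la)\le3\la^{-1/2}a_\la(\theta)$. Moreover
$a_{\la'}(\theta')\approx a_\la(\theta)$ if $\la'\approx\la$ and
$|\theta-\theta'|\le1/\la$.

{\rm(ii)} $a_*^2\lc\cM\sigma$. Hence $a_*^2\in L^{1,\infty}$, and $a_*\lc1$
under \eqref{curv}.

{\rm(iii)} We have
\[
a_\la(\theta)^2\le1+50\int_{|\theta-\phi|\le2\la^{-1/2}}
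\cP_{\eta_\la(\phi)}(\theta-\phi)\,d\sigma(\phi).
\]
In particular $\|a_\la\|_2\lc1$.
\end{lem}

The weak type bound in (ii) is essentially that of \cite{BCIPT}. The $L^2$ bound
in (iii) corresponds to Podkorytov's theorem \cite{P}.

\begin{proof}
The first claim follows from \eqref{cap} on letting $\eta$ increase to
$\eta_\la(\theta)$. By its definition $\eta_\la$ is $1$-Lipschitz,
$\eta_\la\gc1/\la$, and $\eta_{s\la}\le\eta_\la\le s\eta_{s\la}$ for $s\ge1$.
This gives the rest of (i). Part (ii) holds since
$a_\la^2\le\sigma(B(\theta,\eta_\la))/\eta_\la$.

For (iii) write $\eta=\eta_\la$. We may assume $\eta(\theta)\le\la^{-1/2}$.
Start with $\theta_0=\theta$ and, as long as possible, choose
$\theta_{j+1}\in B(\theta_j,\eta(\theta_j))$ with
$\eta(\theta_{j+1})<\eta(\theta_j)/2$. The process stops because $\eta$ is
bounded below. The last ball $B$ lies in $B(\theta,2\eta(\theta))$ and satisfies
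$\int_B\eta\,d\sigma\ge1/(2\la)$. Since
$\eta(\phi)+|\theta-\phi|\le5\eta(\theta)$ on $B$, the inequality follows.
\end{proof}

\noindent{\bf The quadratic forms.}
For dyadic $K$ let $\bbD_K=\{k\in\bbZ^2:K\le|k|<2K\}$, and write
$\theta_k=\arg k$. For $f\ge0$ on $\bbT$ set
\[
Q_K(f,h)=K^{-3}\sum_{\substack{k,\ell\in\bbD_K\\
|\rho^*(k)-\rho^*(\ell)|\le1/h}}f(\theta_k)f(\theta_\ell).
\]
Let $S_k(h)$ be the number of $\ell$ which occur here for a given $k$. Then
\begin{equation}\label{schur}
Q_K(f,h)\le K^{-3}\sum_{k\in\bbD_K}S_k(h)f(\theta_k)^2,\qquad
S_k(h)\lc K(1+1/h).
\end{equation}

\begin{prop}\label{Pred}
For $R\ge2$ and $1\le h\le R$,
\[
\cG_\Om(R,h)^2\lc R+R\sum_{K\le R}Q_K(a_{RK},h)+h(\log R)^2\,U(R),
\]
where $U(R)=\sum_{K\le R}\sum_{\la\le R^2}K^{-2}\sum_{k\in\bbD_K}
a_\la(\theta_k)^2$, and $K,\la$ are dyadic.
\end{prop}

\begin{proof}
Let $\zeta\ge0$ be a smooth radial function of integral one, supported in the
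inscribed disc. Let $\eps=R^{-1/2}$, and let $E_\eps$ be the lattice rest formed
with $\chi_{t\Om}*\eps^{-2}\zeta(\cdot/\eps)$ in place of $\chi_{t\Om}$. The
number of lattice points in $t\Om$ lies between the smoothed counts at
$t\pm\eps$. Hence
\[
|E_\Om(t)|\le|E_\eps(t-\eps)|+|E_\eps(t+\eps)|+CR^{1/2},\qquad R\le t\le2R .
\]
It therefore suffices to estimate $E_\eps$ in the norm given by
$\|F\|^2=h^{-1}\int_{R-1}^{R+h+1}|F|^2$. Put
\[
T_k(t)=\frac t{|k|}\int e(t|k|f_{\theta_k}(u))\,du
=\frac t{|k|}\int_{[0,\infty)}e\big(t(\rho^*(k)-s)\big)\,d\nu_k(s),
\]
where $\nu_k([0,s])=m(\theta_k,s/|k|)$. Integrating first in the direction of
$k$ we find
$2\pi i\,t^2\widehat{\chi_\Om}(-tk)=T_k(t)-\overline{T_{-k}(t)}$. Poisson
summation and the decay of $\widehat\zeta$ now give, for $t\approx R$,
\[
E_\eps(t)=\frac1\pi\Im\sum_{K\le R}\sum_{k\in\bbD_K}
\widehat\zeta(\eps k)T_k(t)+O(1).
\]

The measure $\nu_k$ is supported in $[0,C|k|]$ and has a nonincreasing density on
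$(0,\infty)$. By partial integration,
\begin{equation}\label{abel}
\Big|t\int_{(d,d']}e(-ts)\,d\nu_k(s)\Big|\le d^{-1}m(\theta_k,d/|k|),
\qquad 0<d\le d'.
\end{equation}
Write $T_k=T_{k,0}+\sum_dT_{k,d}$, corresponding to the ranges $s\in[0,1/h]$ and
$s\in(d,2d]$, where $d=2^j/h\lc K$ and $j\ge0$. We use the trivial bound on
$[0,1/R]$ and \eqref{abel} elsewhere. By Lemma \ref{Lcap}(i), for $k\in\bbD_K$
and all real $t$,
\begin{align*}
|T_{k,0}(t)|&\lc(1+|t|/R)R^{1/2}K^{-3/2}a_{RK}(\theta_k),\\
|T_{k,d}(t)|&\lc d^{-1/2}K^{-3/2}a_{K/d}(\theta_k).
\end{align*}

Suppose that $d\ge1/h$, that $|F_k(t)|\le(1+|t|/R)b_k$, and that $F_k$ has
spectrum in $[\rho^*(k)-2d,\rho^*(k)]$. Expanding the square against the weight
$\psi((t-R)/h)$ gives
\begin{equation}\label{orth}
\Big\|\sum_kF_k\Big\|^2\lc\sum_{|\rho^*(k)-\rho^*(\ell)|\le3d}b_kb_\ell
\lc\sum_{j\ge0}\Big(\sum_{jd\le\rho^*(k)<(j+1)d}b_k\Big)^2 .
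\end{equation}
Apply this to the terms $T_{k,0}$, with $d=1/h$. Each inner sum meets $O(1)$ of
the sets $\bbD_K$, so we obtain $O(R\sum_KQ_K(a_{RK},h))$.

For fixed $K$ and $d$, by \eqref{orth} and \eqref{schur}, the contribution of the
terms $T_{k,d}$ with $k\in\bbD_K$ has squared norm
\[
\lc d^{-1}Q_K(a_{K/d},1/d)\lc hK^{-2}\sum_{k\in\bbD_K}a_{K/d}(\theta_k)^2 .
\]
There are $O(\log^2R)$ pairs $(K,d)$, and $1\lc K/d\le R^2$. The Cauchy--Schwarz
inequality finishes the proof.
\end{proof}

Finally, let $h_0(R)>0$ be nondecreasing with $h_0(2R)\lc h_0(R)$. Suppose that
$\cG_\Om(R,h_0(R))^2\le AR$ for all $R\ge2$. Covering $[R,R+h]$ by consecutive
intervals $[R',R'+h_0(R')]$ gives
\begin{equation}\label{cover}
\cG_\Om(R,h)^2\lc AR\,(1+h_0(R)/h),\qquad0<h\le R.
\end{equation}

\section{The case of curvature bounded below}

We assume \eqref{curv} in \S\S3--5. Then $dx(\theta)=ie^{i\theta}d\sigma(\theta)$,
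so $x$ is Lipschitz, and $\nabla\rho^*(\xi)=x(\arg\xi)$. By Taylor's formula and
homogeneity,
\begin{equation}\label{taylor}
\rho^*(k)=\langle x(\arg\xi),k\rangle+O(K^{-1/3})\quad\text{if }
|\xi|\approx K,\ |k-\xi|\le K^{1/3}.
\end{equation}
Also $U(R)\lc\log^2R$ by Lemma \ref{Lcap}(ii). For $1\le h\le\min(R,2R^{1/2})$,
Proposition \ref{Pred} therefore yields
\begin{equation}\label{red}
\cG_\Om(R,h)^2\lc R+R\sum_{K\le R}Q_K(a_{RK},h),
\end{equation}
and here $Q_K(a_{RK},h)\lc Q_K(1,h)\lc1$. We need two improvements of this
trivial bound. Put
\[
\cE(\delta)=\big|\{(\theta,\phi)\in\bbT^2:|x(\theta)-x(\phi)|\le\delta\}\big|.
\]

\begin{prop}\label{P1}
For $h\ge1$,
\[
Q_K(1,h)\lc h^{-1}+K^{-1/50}+\cE(CK^{-1/3}).
\]
\end{prop}

\begin{prop}\label{P2}
For $K\le R$ and $1\le h\le R^{1/2}$,
\[
Q_K(a_{RK},h)\lc h^{-1}+(R^{1/2}/h)^{1/2}K^{-1/24}.
\]
\end{prop}

\begin{proof}[Proposition \ref{P1} implies Theorem \ref{T1}]
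By \eqref{energy} the sum of $\cE(CK^{-1/3})$ over dyadic $K$ is finite. Use
\eqref{red} with $h=1+\log R$, and then \eqref{cover}.

Now let $\kappa\in L\log^{1/2}L$. The image of $d\theta$ under $x$ is
$\kappa\,ds$. For $j\ge0$ let $\kappa_j$ be the part of $\kappa$ where
$2^j\le\log(3+\kappa)<2^{j+1}$, and let $m_j=\int\kappa_j\,ds$. Then
$\sum2^{j/2}m_j<\infty$. The part of $\partial\Om$ in a disc of radius $r$ has
length at most $2\pi r$. Splitting the integral at $|x-y|=\exp(-2^{i+3})$ we get
\[
\int\log^+\frac1{|x-y|}\,\kappa_i(y)\,ds(y)\lc2^im_i+\exp(-2^i).
\]
So the energy is at most $C\sum_{i\le j}m_j(2^im_i+\exp(-2^i))$. This is finite,
because $2^i\le2^{i/2}2^{j/2}$.
\end{proof}

\begin{proof}[Proposition \ref{P2} implies Theorem \ref{T2}]
Suppose first that $\Delta=R^{1/2}/h\ge1$. In \eqref{red} use the trivial bound
for $K\le\Delta^{12}$ and Proposition \ref{P2} for larger $K$. The sum is
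$O(\log(2+\Delta)+h^{-1}\log R)$. The second term is dominated by the first, as
one sees by distinguishing $h\le R^{1/4}$ from $h>R^{1/4}$. For $h>R^{1/2}$ apply
\eqref{cover} with $h_0(R)=R^{1/2}$.
\end{proof}

\section{Pairs of lattice points -- the proof of Proposition \ref{P1}}

We may assume that $K$ is large. By monotonicity in $h$ we may also assume
$h\le K^{1/50}$. Put $M=K^{1/3}$.

\medskip\noindent{\bf Linearization.}
Let $n(\xi,\xi')$ be the number of pairs counted by $K^3Q_K(1,h)$ for which
$|k-\xi|\le M$ and $|\ell-\xi'|\le M$. Then
$K^3Q_K(1,h)=\pi^{-2}M^{-4}\iint n(\xi,\xi')\,d\xi\,d\xi'$. The integrand
vanishes unless $|\xi|\approx|\xi'|\approx K$ and
$|\rho^*(\xi)-\rho^*(\xi')|\lc M$.

Let $x=x(\arg\xi)$ and $x'=x(\arg\xi')$. By \eqref{taylor},
\[
n(\xi,\xi')\le\sum_{k,\ell\in\bbZ^2}\Phi\Big(\frac{k-\xi}M\Big)
\Phi\Big(\frac{\ell-\xi'}M\Big)
\psi\Big(\frac hC\big(\langle x,k\rangle-\langle x',\ell\rangle\big)\Big).
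\]
Fourier inversion for $\psi$ and Poisson summation in $k,\ell$ bound this by
\[
CM^4h^{-1}\big|\{t\in[0,h]:\dist(tx,\bbZ^2)\le1/M,\
\dist(tx',\bbZ^2)\le1/M\}\big|.
\]
We integrate in polar coordinates. The radial integrations contribute $O(K^3M)$,
so
\begin{equation}\label{W}
Q_K(1,h)\lc\frac Mh\int_0^hW(t)^2dt,
\end{equation}
where $W(t)=|\{\theta:\dist(tx(\theta),\bbZ^2)\le1/M\}|$.

If $|tx(\theta)-n|\le1/M$ with $n\in\bbZ^2$, then $|t-\rho(n)|\le C/M$. If
$n\ne0$ we also have $|x(\theta)-n/\rho(n)|\le C/M$. For primitive $p\in\bbZ^2$
put
\[
w_p=\big|\{\theta:|x(\theta)-p/\rho(p)|\le C/M\}\big|,
\]
and put $w_p=0$ for other $p$. On $[0,h]$ we then have
$W\le2\pi\one_{[0,C/M]}+\sum_{P\lc h}W_P$, where $P$ is dyadic and
\[
W_P(t)=\sum_{p\in\bbD_P}\ \sum_{1\le j\le Ch/P}w_p\,
\one\{|t-j\rho(p)|\le C/M\}.
\]
The points $p/\rho(p)$ with $p$ primitive and $|p|\lc h$ are $ch^{-2}$-separated.
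Hence the sets which define the $w_p$ are disjoint, and
$V:=\sum_{|p|\lc h}w_p^2\le\cE(2C/M)$. By \eqref{W} and Minkowski's inequality
it suffices to prove
\begin{equation}\label{WP}
\frac Mh\int_0^hW_P(t)^2dt\lc P^{-1/7}V .
\end{equation}

\noindent{\bf A sum of GCD type.}
Let $r_{p,p'}(X)$ be the number of pairs $1\le j,j'\le X$ with
\[
|\log(j\rho(p))-\log(j'\rho(p'))|\le C_1/M,
\]
where $C_1$ is a large constant. The left side of \eqref{WP} is
\[
\lc h^{-1}\sum_{p,p'\in\bbD_P}w_pw_{p'}\,r_{p,p'}(Ch/P).
\]
Since $h^4=o(M)$, all solutions with $j,j'\lc h^2$ have the same ratio $j/j'$.
Thus for $X\lc h^2$ we have $r_{p,p'}(X)=\lfloor X/u\rfloor$, with some
$u=u(p,p')\in[1,\infty]$. Distinguishing $u>P^2$ from $u\le P^2$ we get
$r_{p,p'}(X)\le XP^{-2}(1+2r_{p,p'}(P^2))$. So the left side of \eqref{WP} is
\begin{equation}\label{gcd}
\lc P^{-1}V+P^{-3}\sum_{p,p'\in\bbD_P}w_pw_{p'}\,r_{p,p'}(P^2).
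\end{equation}

For the last sum we adapt the moment argument which Lewko and Radziwi\l\l{}
\cite{LR} used for GCD sums. Let $d\nu=M^{-1}\psi_1(\tau/M)\,d\tau$, where
$\psi_1\ge0$ is a fixed multiple of a dilated Fej\'er kernel, chosen so that
$\widehat\psi_1$ is nonnegative, compactly supported and at least $1$ on
$[-C_1,C_1]$. Set
\[
D(\tau)=\sum_{p\in\bbD_P}w_p\,e(\tau\log\rho(p)),\qquad
Z(\tau)=\sum_{1\le j\le P^2}e(\tau\log j).
\]
The sum in \eqref{gcd} is at most $\int|D|^2|Z|^2d\nu$.

The estimates of \S2 give $\widehat{\chi_\Om}(\xi)=O(|\xi|^{-3/2})$. Smoothing
at scale $t^{-1/3}$ then gives the classical bound $E_\Om(t)=O(t^{2/3})$. So for
each $p$ there are $O(P^{2/3})$ points $p'$ with $|\rho(p)-\rho(p')|\lc P/M$.
Consequently
\[
\int|D|^2d\nu\lc P^{2/3}V,\qquad\text{while}\qquad\|D\|_\infty^2\lc P^2V .
\]
Since $P^{16}=o(M)$, only pairs of equal products contribute to
$\int|Z^8|^2d\nu$. By the divisor bound this integral is $O_\eps(P^{16+8\eps})$.
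H\"older's inequality yields
\[
\int|D|^2|Z|^2d\nu\le\|D\|_\infty^{1/4}\Big(\int|D|^2d\nu\Big)^{7/8}
\Big(\int|Z|^{16}d\nu\Big)^{1/8}\lc_\eps P^{17/6+\eps}V .
\]
Inserting this in \eqref{gcd} proves \eqref{WP}. \qed

\section{Weighted lattice points -- the proof of Proposition \ref{P2}}

As in \cite[\S6]{ISS2}, we use the fact that most weights along a long segment in
a thin annulus are small. A localization will replace the combinatorial argument
of \cite[\S8]{ISS2}.

We may assume that $K$ is large. Put $\la=RK$, $\Delta=R^{1/2}/h$, $M=K^{1/3}$
and $\alpha=K^{-1/24}$. For each $y$ the set
$\{k\in\bbD_K:|\rho^*(k)-y|\le1/h\}$ is covered by $O(K/M)$ discs of radius $M$.
Let $\mathbb A$ be its part in one of these discs. Since $a_\la\lc1$, it suffices
to show
\begin{equation}\label{local}
\sum_{k\in\mathbb A}a_\la(\theta_k)\lc M/h+\Delta^{1/2}K^{7/24}.
\end{equation}
By \eqref{taylor} the convex hull of $\mathbb A$ has area $O(M/h+1)$. If
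$\mathbb A$ is not contained in a line, Pick's theorem gives
$\card\mathbb A\lc M/h+1$, and we are done.

Suppose then that $\mathbb A$ lies on a line $\xi(s)=\xi_0+sv$, where $|v|=1$.
The points with $a_\la(\theta_k)<\alpha$ contribute $O(\alpha M)=O(K^{7/24})$.
Let the other points be $\xi(s_1),\dots,\xi(s_n)$, with $s_{j+1}\ge s_j+1$. We
claim that $n\lc\Delta^{1/2}K^{7/24}$. In proving this we may assume that
$n\alpha$ exceeds a large constant, and that $4$ divides $n$.

The function $F(s)=\rho^*(\xi(s))$ is convex, and its values at the $s_j$ differ
by at most $2/h$. Hence $|F'|\lc1/(hn)$ on $I=[s_{n/4},s_{3n/4}]$. With
$\theta(s)=\arg\xi(s)$ we have $F'(s)=\langle x(\theta(s)),v\rangle$, whereas
$\langle x(\theta),e^{i\theta}\rangle\approx1$. So on $I$ the vector $v$ makes an
angle $\gc1$ with $\pm e^{i\theta(s)}$. It follows that $|\theta'(s)|\approx1/K$
on $I$. Since $dx=ie^{i\theta}d\sigma$, it also follows that
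\[
\sigma(\theta(I))\approx F'(s_{3n/4})-F'(s_{n/4})\lc1/(hn).
\]

On the other hand
$\eta_\la(\theta(s_j))\le\la^{-1/2}/\alpha\le1/(\alpha K)$. By the definition of
$\eta_\la$, each arc $B(\theta(s_j),1/(\alpha K))$ has $\sigma$-measure at least
$\alpha\la^{-1/2}$. Taking every $\lceil C/\alpha\rceil$-th index we find
$\gc n\alpha$ disjoint arcs of this kind inside $\theta(I)$. Therefore
$n\alpha^2\la^{-1/2}\lc1/(hn)$, that is, $n\lc\alpha^{-1}\Delta^{1/2}K^{1/4}$.
This is the claim, and \eqref{local} follows. \qed

\section{Proof of Theorem \ref{T4}}

Let $\Om$ be arbitrary again. Passing to $e^{-i\vth}\Om$ replaces $\rho^*(k)$ by
$\rho^*(e^{i\vth}k)$ and $a_\la(\theta)$ by $a_\la(\theta+\vth)$. We therefore
put
\[
Q^\vth_K(f,h)=K^{-3}\sum_{\substack{k,\ell\in\bbD_K\\
|\rho^*(e^{i\vth}k)-\rho^*(e^{i\vth}\ell)|\le1/h}}
f(\theta_k+\vth)f(\theta_\ell+\vth),
\]
and write $S_k(\vth,h)$ for the corresponding counts in \eqref{schur}.

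\begin{lem}\label{Lgauss}
If $1\le h\le K^{1/2}$, then for every $\phi\in\bbT$
\[
K^{-3}\sum_{k\in\bbD_K}S_k(\phi-\theta_k,h)\lc1/h .
\]
\end{lem}

\begin{proof}
For each pair $(k,\ell)$ counted by the sum, the complex number $z=\ell/k$
satisfies $|\rho^*(e^{i\phi}z)-\rho^*(e^{i\phi})|\le1/(hK)$. Thus $z$ lies within
$C/(hK)$ of a fixed convex curve of length $O(1)$. Gaussian rationals whose
reduced denominators lie in $\bbD_q$ are $(2q)^{-2}$-separated, so
$O(q^4/(hK)+q^2)$ of them qualify. Each of them arises from $O(K^2/q^2)$ pairs.
Summing over dyadic $q\le K$ gives $O(K^3/h+K^2\log2K)$ pairs.
\end{proof}

The next lemma lets us take a supremum in $R$ at small cost. It is a variant of
the familiar exponential integrability of the balayage of a Carleson measure.

\begin{lem}\label{Lbal}
Let $(X,\tau)$ be a finite measure space and $n\ge2$. Let $\gamma:X\to\bbT$ and
$\delta_1,\dots,\delta_n:X\to(0,\infty)$ be measurable, and put
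\[
u_j(\vth)=\int_X\cP_{\delta_j(z)}(\vth-\gamma(z))\,d\tau(z).
\]
Then $\|\max_ju_j\|_{L^{1,\infty}}\lc\tau(X)\log n$.
\end{lem}

\begin{proof}
Let $\nu$ be the image of $\tau$ under $\gamma$. Given $s>0$ let
$G=\{\cM\nu\le s\}$, so that $|\bbT\setminus G|\lc\tau(X)/s$. Let $F\subset G$.
An arc $I$ with $|F\cap I|>y|I|$ meets $G$, and hence
$\nu(I)\le s|I|\le s|F\cap I|/y$. Every finite family of arcs has a subfamily
with the same union and overlap at most two. Therefore
$\nu\{\cM\one_F>y\}\le2s|F|/y$. Using this for $y\ge1/n$ we get
\[
\int_Fu_j\lc\int\cM\one_F\,d\nu\lc\tau(X)/n+s|F|\log n .
\]
Partition $H=G\cap\{\max_ju_j>As\log n\}$ into sets $F_j$ on which
$u_j>As\log n$. Summing in $j$ gives $As|H|\log n\le C\tau(X)+Cs|H|\log n$. With
$A=2C$ we obtain $|H|\lc\tau(X)/s$.
\end{proof}

The following estimate for high frequencies is proved in \S7.

\begin{prop}\label{P3}
Let $J$ be a large integer, $2^{J^{9/10}}<K\le2^{2J}$ and $1\le\la\le2^{4J}$.
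Then
\[
Q_K^\vth(a_\la,J)\le C/J+\mathcal R_{J,K,\la}(\vth),
\]
where $\mathcal R_{J,K,\la}\ge0$ and $\|\mathcal R_{J,K,\la}\|_1\lc J^{-3}$.
\end{prop}

\begin{proof}[Proposition \ref{P3} implies Theorem \ref{T4}]
Let $J=J(R)$ be the dyadic number with $2^J\le R<2^{2J}$. By \eqref{cover} it
suffices to show that $\sup_RR^{-1}\cG_{e^{-i\vth}\Om}(R,J)^2$ belongs to
$L^{1,\infty}$. Bounded $R$ cause no difficulty, so we take $J$ large.

We apply Proposition \ref{Pred}. By Lemma \ref{Lcap}(i) we may increase $R$ on
its right side to the next dyadic number. From now on $R$ is dyadic and
$2^J\le R\le2^{2J}$. By Lemma \ref{Lcap}(iii) the quantity $U(R)$ for the rotated
domain has integral $O(\log^2R)$ in $\vth$. Hence $\sum_RR^{-1}(\log R)^3U(R)$ is
integrable. It remains to prove
\[
\sup_J\ \max_{2^J\le R\le2^{2J}}\ \sum_{K\le R}Q_K^\vth(a_{RK},J)
\in L^{1,\infty}.
\]
We divide the sum into three ranges.

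\medskip\noindent{\it The range $K\le J^2$.}
For all $J$ and $R$ this part is at most $Y(\vth)=\sum_KQ_K^\vth(a_*,K^{1/2})$.
Given $s>0$, discard those $\vth$ for which $a_*(\theta_k+\vth)^2>sK^3$ for some
$K$ and some $k\in\bbD_K$. By Lemma \ref{Lcap}(ii) they form a set of measure
$O(1/s)$. By the same lemma, $g_K=a_*^2\one\{s/K<a_*^2\le sK^3\}$ has integral
$O(\log2K)$. For the remaining $\vth$, \eqref{schur} gives
\[
Y(\vth)\le Cs+\sum_KK^{-3}\sum_{k\in\bbD_K}S_k(\vth,K^{1/2})\,g_K(\theta_k+\vth).
\]
By Lemma \ref{Lgauss} the double sum has integral $\lc\sum_KK^{-1/2}\log2K\lc1$.
Chebyshev's inequality shows that $Y\in L^{1,\infty}$.

\medskip\noindent{\it The range $J^2<K\le2^{J^{9/10}}$.}
In this paragraph $K$ is restricted to this range. Here $KR^{-1/2}=o(1/J)$.
Since $\rho^*$ is Lipschitz, $S_k(\vth,J)\le S_k(\vth',J/2)$ whenever
$|\vth-\vth'|\le2R^{-1/2}$. By \eqref{schur} and Lemma \ref{Lcap}(iii), this part
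of the sum is at most $v_J+50u_{J,R}$, where
\begin{align*}
v_J(\vth)&=\sum_KK^{-3}\sum_{k\in\bbD_K}S_k(\vth,J),\\
u_{J,R}(\vth)&=\sum_KK^{-3}\sum_{k\in\bbD_K}\int
\cP_{\eta_{RK}(\phi)}(\vth+\theta_k-\phi)\,S_k(\phi-\theta_k,J/2)\,d\sigma(\phi).
\end{align*}
There are at most $J^{9/10}$ values of $K$, so Lemma \ref{Lgauss} gives
$\|v_J\|_1\lc J^{-1/10}$. We apply Lemma \ref{Lbal} on the space of pairs
$(k,\phi)$, with
\[
\gamma(k,\phi)=\phi-\theta_k,\qquad
d\tau=K^{-3}S_k(\phi-\theta_k,J/2)\,d\sigma(\phi).
\]
Neither $\gamma$ nor $\tau$ depends on $R$, and $\tau$ has mass $O(J^{-1/10})$ by
Lemma \ref{Lgauss}. As $R$ takes $J+1$ values, we get
$\|\max_Ru_{J,R}\|_{L^{1,\infty}}\lc J^{-1/10}\log J$. These bounds are summable
over dyadic $J$. This suffices, because the $L^{1,\infty}$ quasinorm of a
supremum is at most the sum of the quasinorms.

\medskip\noindent{\it The range $2^{J^{9/10}}<K\le R$.}
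There are at most $2J$ such $K$. By Proposition \ref{P3} this part is at most
$2C+\sum_{J,K,\la}\mathcal R_{J,K,\la}$, the sum being over all admissible dyadic
triples. This sum has integral $\lc\sum_JJ^2J^{-3}\lc1$.
\end{proof}

\section{High frequencies -- the proof of Proposition \ref{P3}}

We use three classical estimates. Let $\varphi$ be real and smooth on an interval
$I$ which contains $L\ge2$ integers, and let $\Sigma=\sum_{n\in I}e(\varphi(n))$.

\begin{itemize}
\item[(A)] Let $\varphi'$ be monotone. If $|\varphi'|\le1/2$, then
$\Sigma=\int_Ie(\varphi)+O(1)$. If $\dist(\varphi',\bbZ)\ge\mu>0$, then
$|\Sigma|\lc1/\mu$. See \cite[Lemmas 4.2 and 4.8]{T}.
\item[(B)] (van der Corput) If $r\ge2$ is fixed and $|\varphi^{(r)}|\approx\mu$,
then
\[
|\Sigma|\lc L\mu^{1/(2^r-2)}+L^{1-2^{2-r}}\mu^{-1/(2^r-2)}.
\]
See \cite[Theorems 5.9, 5.11 and 5.13]{T}.
\item[(C)] (Vinogradov) If $r\ge8$, $\mu\le|\varphi^{(r)}|/r!\le2\mu$ and
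$L^{-3}\le\mu\le L^{-1}$, then, with absolute constants $C,c>0$,
\[
|\Sigma|\le C\exp(Cr^2)\,L^{1-c/r^3}\log L .
\]
This is a weakened form of \cite[Lemma 6.12]{T}.
\end{itemize}

Note that every fixed power of $J$ is $K^{o(1)}$ as $J\to\infty$. Write
$y_k=\rho^*(e^{i\vth}k)$ and $\Lambda(u)=(1-J|u|/2)_+$. For complex $f$ define a
seminorm by
\begin{align*}
\|f\|_\vth^2&=\frac J{2K^3}\int\Big|\sum_{k\in\bbD_K,\ |y_k-y|\le1/J}
f(\theta_k+\vth)\Big|^2dy\\
&=K^{-3}\sum_{k,\ell\in\bbD_K}\Lambda(y_\ell-y_k)
f(\theta_\ell+\vth)\overline{f(\theta_k+\vth)}.
\end{align*}
For $f\ge0$ we have $Q_K^\vth(f,J)\le2\|f\|_\vth^2$.

Let $f$ be the Fej\'er mean of $a_\la$ of order $2^{4J}$. By Lemma \ref{Lcap},
$a_\la\lc f$ and $\|f\|_2\lc1$. Let $N=\lceil K^{5/4}\rceil$. Using the de la
Vall\'ee Poussin kernel of order $N$, write $f=f_0+g$. Then $\|g\|_2\lc1$, the
frequencies of $g$ satisfy $N\le|n|\le2^{4J}$, and
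$|f_0|\lc f_1:=f*\cP_{1/N}$. Hence
\[
Q_K^\vth(a_\la,J)\lc\|f_1\|_\vth^2+\|g\|_\vth^2 .
\]

\noindent{\bf The slowly varying part.}
Only $y\approx K$ contribute to the integral. If $|y_k-y|\le1/J$, then the point
$\xi=e^{i\vth}k/y$ satisfies $|\rho^*(\xi)-1|\le C/(JK)$. Put
\[
F(\xi)=f_1(\arg\xi)\,\one\{|\rho^*(\xi)-1|\le2C/(JK)\}.
\]
Then $\|F\|_1+\|F\|_2^2\lc1/(JK)$. The function $f_1$ varies by a bounded factor
on arcs of length $1/N$, and $1/N=o(1/(JK))$. So at the points $\xi$ just
described we have $f_1(\arg\xi)\lc F*\Phi_N(\xi)$, where
$\Phi_N=N^2\Phi(N\cdot)$. Poisson summation over the lattice
$y^{-1}e^{i\vth}\bbZ^2$ gives
\[
\sum_{k\in\bbD_K,\ |y_k-y|\le1/J}f_1(\theta_k+\vth)\lc\frac KJ+
K^2\sum_{\substack{m\in\bbZ^2\\0<|m|\lc N/K}}|\widehat F(ye^{i\vth}m)|.
\]
The term $K/J$ contributes $O(1/J)$ to $\|f_1\|_\vth^2$, uniformly in $\vth$. By
Plancherel's theorem in polar coordinates,
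\[
\int_\bbT\int_{y\approx K}|\widehat F(ye^{i\vth}m)|^2dy\,d\vth
\lc J^{-1}K^{-2}|m|^{-2}.
\]
So the second term has norm $O(NJ^{-1/2})$ in $L^2(dy\,d\vth)$. Its contribution
to $\|f_1\|_\vth^2$ has integral $O(N^2K^{-3})=O(K^{-1/2})$, which is $O(J^{-3})$.

\medskip\noindent{\bf The oscillating part.}
It remains to prove that $\int\|g\|_\vth^2d\vth\lc J^{-3}$. Let $M=J^3$. For
fixed $y$ and $\vth$ put
\[
c_k=g(\theta_k+\vth)\,\one\{k\in\bbD_K,\ |y_k-y|\le1/J\}.
\]
Write $\sum_kc_k=M^{-2}\sum_{k}\sum_{b\in\{1,\dots,M\}^2}c_{k+b}$. On the right
only $O(KM)$ values of $k$ contribute. By Cauchy--Schwarz,
\[
\Big|\sum_kc_k\Big|^2\lc\frac KM\sum_{v\in\bbZ^2}
\Big(1-\frac{|v_1|}M\Big)_+\Big(1-\frac{|v_2|}M\Big)_+
\sum_kc_{k+v}\overline{c_k}.
\]
Integrate in $y$ and $\vth$, and substitute $\theta=\theta_k+\vth$ in each term.
We obtain
\begin{equation}\label{vdc}
\int\|g\|_\vth^2d\vth\lc\frac1{MK^2}\sum_{|v|\le2M}|A_v|,
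\end{equation}
where
\begin{gather*}
A_v=\sum_{k\in\bbD_K\cap(\bbD_K-v)}\int\Lambda_v(\theta,k)\,
g\big(\theta+\arg(1+v/k)\big)\,\overline{g(\theta)}\,d\theta,\\
\Lambda_v(\theta,k)=\Lambda\Big(|k|\big[\rho^*(e^{i\theta}(1+v/k))
-\rho^*(e^{i\theta})\big]\Big).
\end{gather*}
Each summand of $A_v$ is $O(1)$. Hence $v=0$ contributes $O(J^{-3})$ to
\eqref{vdc}, and it suffices to show
\begin{equation}\label{Av}
|A_v|\lc K^2J^{-6},\qquad 0<|v|\le2M.
\end{equation}

Partition $\bbZ^2$ into horizontal strings $\{k_0+j:0\le j<L\}$, where
$L=\lfloor K^{9/10}\rfloor$. Keep those strings which are contained in
$\bbD_K\cap(\bbD_K-v)$ and satisfy
\begin{equation}\label{sine}
|\sin(\arg v-(r+1)\theta_{k_0})|\ge J^{-7},\qquad r=1,\dots,J.
\end{equation}
The first requirement removes $O(KL)$ terms from $A_v$. The points removed by the
second lie in $O(J^2)$ sectors of total aperture $O(J^{-6})$, so their number is
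$O(K^2J^{-6}+J^2K)$. Both losses are acceptable.

Since $\rho^*$ is Lipschitz, $\Lambda_v(\theta,k)$ is a Lipschitz function of $k$
with constant $O(JM/K)$, uniformly in $\theta$. On each string we may therefore
replace it by $\Lambda_v(\theta,k_0)$, with total error $O(JMKL)$. By
Cauchy--Schwarz and Parseval's identity in $\theta$, \eqref{Av} will follow once
we prove, for each string kept and for $N\le|n|\le2^{4J}$, that
\begin{equation}\label{exps}
\Big|\sum_{0\le j<L}e(\varphi(j))\Big|\lc LJ^{-6},\qquad
\varphi(x)=\frac n{2\pi}\arg\Big(1+\frac v{k_0+x}\Big).
\end{equation}

Write $|n|=K^\beta$, so that $5/4\le\beta\le4J^{1/10}$. For $r\ge1$,
\[
\frac{\varphi^{(r)}(x)}{r!}=\frac{(-1)^rn}{2\pi}\,
\Im\int_0^1\frac{v\,ds}{(k_0+x+sv)^{r+1}} .
\]
For $0\le x\le L$ and $r\le5J^{1/10}$ the integral equals
$vk_0^{-r-1}(1+O(rK^{-1/10}))$, and $2^r=K^{o(1)}$. So by \eqref{sine} there are
numbers $\mu_r$ such that, on $[0,L]$,
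\[
\mu_r\le|\varphi^{(r)}|/r!\le2\mu_r,\qquad\mu_r=K^{\beta-r-1+o(1)}.
\]
The $o(1)$ is uniform in all parameters. There are three cases.

If $\beta\le7/4$, then $\varphi'$ is monotone and
$K^{-3/4-o(1)}\le|\varphi'|\le1/2$. By (A) the sum is $O(K^{3/4+o(1)})$.

If $7/4<\beta\le8$, take $r=\lceil\beta-3/4\rceil$. Then $2\le r\le8$ and
$K^{-5/4-o(1)}\le\mu_r\le K^{-1/4+o(1)}$. By (B) the sum is
\[
\lc L\big(\mu_r+(L^2\mu_r)^{-1}\big)^{1/(2^r-2)}\lc LK^{-c}.
\]

If $\beta>8$, take $r=\lceil\beta\rceil$. Then $L^{-3}\le\mu_r\le L^{-1}$. By (C)
the sum is $\lc LJ\exp(CJ^{1/5}-cJ^{3/5})$.

In each case \eqref{exps} holds, and the proof is complete. \qed

\section{On the sharpness of the estimates -- the proof of Theorem \ref{T3}}

We round off a corner by short arcs whose slopes are Farey fractions. This idea
comes from \cite[\S9]{ISS2}, where it is used to bound a majorant of $\cG_\Om$
from below. To bound $\cG_\Om$ itself from below we also make the arcs tangent to
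lattice lines, in the spirit of Jarn\'\i k \cite{J}. The rest of the boundary is
eliminated by comparing two domains.

Fix a smooth even convex function $\Psi$ with $\Psi(x)=|x|$ for $|x|\ge1$ and
$\Psi''(0)>0$. For even convex $\varphi$ with $0\le\varphi(0)\le1/2$ and
$|\varphi'|\le1$ set
\[
\Om[\varphi]=\{(x,y):\Psi(x)+y^2/2+\varphi(y)\le2\}.
\]
Including the boundary does not affect $\cG$. These domains lie between two fixed
discs. For $|y|\le1/4$ the boundary is given by $|x|=2-y^2/2-\varphi(y)>1$. If
$\varphi'$ is absolutely continuous and $f=y^2/2+\varphi$, the curvature is
$(\Psi''f'^2+f''\Psi'^2)(\Psi'^2+f'^2)^{-3/2}$. Here $f''\ge1$ and
$\Psi''+\Psi'^2\gc1$, and $|f'|\ge1/4$ at boundary points with $|x|\le1$. Hence
\begin{equation}\label{kap}
1\lc\kappa\lc1+\varphi''(y).
\end{equation}

\begin{lem}\label{Lex}
Let $\varphi_0$ be smooth, even and convex, with $0\le\varphi_0(0)\le1/4$ and
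$|\varphi_0'|\le1/2$, and constant on $[-b,b]$, where $b\le1/4$. Let $K$ be a
real number exceeding a large absolute constant, put $L=K^3R^{1/2}$, and suppose
that
\[
h\ge1,\qquad K^8h\le R^{1/2},\qquad K^{-1/2}\le\eps\le1/2,\qquad5L/R\le b.
\]
Then there is a smooth even convex function $\varphi\ge0$, constant near $0$ and
equal to $\eps|y|$ for $|y|\ge4L/R$, such that $\varphi''\lc R^2$ and
\[
\cG_{\Om[\varphi_0+\varphi]}(R,h)^2\gc\eps^2R\log K .
\]
The implicit constants are absolute.
\end{lem}

\begin{proof}
Note that $L/R\le K^{-5}$. Let $\alpha$ run over the fractions in
$[-\eps/2,\eps/2]$ with denominator at most $K$. They are $K^{-2}$-separated. Put
\begin{align*}
g_\alpha(y)&=\alpha y-\lfloor L\alpha^2/2\rfloor+\frac{(y-L\alpha)^2}{2R}\\
&=\frac{y^2}{2L}-\frac12\Big(\frac1L-\frac1R\Big)(y-L\alpha)^2+\{L\alpha^2/2\},
\end{align*}
where braces denote the fractional part. The function
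$l_\alpha(y)=g_\alpha(y)-y^2/(2R)$ is affine, with slope $\alpha(1-L/R)$ and
$l_\alpha(0)\le1$. Moreover $l_0=0$. Define
\[
G_1(y)=\max\big(\eps|y|,\ \eps L+\max_\alpha l_\alpha(y)\big),\qquad
G_2(y)=\max(\eps|y|,\ \eps L).
\]
Both are even, convex and piecewise linear, and both equal $\eps|y|$ for
$|y|\ge3L$. Let $I_\alpha$ be the interval on which $G_1=\eps L+l_\alpha$. Since
$L/K^4$ is large, the second formula for $g_\alpha$ shows that $I_\alpha$
contains all $y$ with $|y-L\alpha|\le L/(4K^2)=KR^{1/2}/4$.

\medskip\noindent{\it Exponential sums.}
For integers $1\le m\le K$ and $j=1,2$ let
\[
\Sigma_j(m)=\sum_{|n|\le5L}e\big(m(n^2/(2R)+G_j(n))\big).
\]
By (B) with $r=2$, each interval of linearity of $G_j$ contributes
$O((R/m)^{1/2})$. We use this for $\Sigma_2$ and for the two outer intervals of
$G_1$.

On $I_\alpha$ the phase of $\Sigma_1$ is $m\eps L+mg_\alpha$, and its derivative
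is $m\alpha+O(K^{-4})$. If $m\alpha\notin\bbZ$, then $I_\alpha$ contributes
$O(K)$, by (A). If $m\alpha\in\bbZ$, then by (A) and the Fresnel integral it
contributes
\[
e(m\eps L)\sum_{n\in I_\alpha}e\Big(\frac{m(n-L\alpha)^2}{2R}\Big)
=\Big(\frac Rm\Big)^{1/2}\big(e(m\eps L+\tfrac18)+O(1/K)\big).
\]
The main term does not depend on $\alpha$. There are $O(K^2)$ fractions of the
first kind and at least $\eps m-1$ of the second. Since $(R/m)^{1/2}\ge K^7$, we
conclude that
\begin{equation}\label{big}
|\Sigma_1(m)-\Sigma_2(m)|\gc\eps(Rm)^{1/2},\qquad K^{3/4}\le m\le K.
\end{equation}

\noindent{\it Counting by rows.}
Let $\varphi_j$ be the convolution of $G_j(Ry)/R$ with a smooth even
nonnegative bump of integral one at scale $R^{-2}$. Both $\varphi_1$ and
$\varphi_2$ have all the required properties, except possibly the lower bound.
Let $E_j$ be the lattice rest of $\Om[\varphi_0+\varphi_j]$, and put
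$x_0=2-\varphi_0(0)\in[1,2]$.

For $R\le t\le R+h$ the two dilated domains coincide in $|y|\ge5L$. For
$|y|\le5L$ their horizontal sections are $|x|\le X_j(y,t)$, where
\[
X_j(y,t)=x_0t-\frac{y^2}{2t}-t\varphi_j(y/t)
=x_0t-\frac{y^2}{2R}-G_j(y)+O(hL/R).
\]
Here we used that $\varphi_j(u)-u\varphi_j'(u)=O(L/R)$. The interval $[-X,X]$
contains $2X-2B(X)$ integers, where $B(u)=\{u\}-1/2$. As a function of $y$, the
difference $X_1-X_2$ has compact support, and its derivative has total variation
$O(1)$. So its sum over $\bbZ$ differs from its integral by $O(1)$. Thus
\[
E_1(t)-E_2(t)=-2\sum_{|n|\le5L}\big(B(X_1(n,t))-B(X_2(n,t))\big)+O(1).
\]

Let $T\subset[R,R+h]$ be an interval of length $1/x_0$. An error $O(\delta)$ in
the argument of $B(x_0t-c)$ changes this function by $O(\delta)$ in $L^1(T)$.
From the Fourier series of $B$ we therefore get
\[
\Big|x_0\int_T(E_1-E_2)(t)\,e(mx_0t)\,dt\Big|
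=\frac{|\Sigma_1(m)-\Sigma_2(m)|}{\pi m}+O(hL^2/R).
\]
The error is $O(R^{1/2}K^{-2})$. For $K^{3/4}\le m\le K$ the main term is
$\gc\eps(R/m)^{1/2}\ge R^{1/2}K^{-1}$, by \eqref{big}. Bessel's inequality gives
$\int_T|E_1-E_2|^2\gc\eps^2R\log K$. There are at least $h/2$ nonoverlapping
intervals $T$ in $[R,R+h]$. Hence one of $\varphi_1,\varphi_2$ satisfies the
lower bound.
\end{proof}

\begin{proof}[Proof of {\rm(i)}]
Apply Lemma \ref{Lex} with $\varphi_0=0$, $b=1/4$, $\eps=1/2$ and
$K=(R^{1/2}/h)^{1/8}$, and use \eqref{kap}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)} and {\rm(iii)}]
We apply the lemma repeatedly. At stage $j=2,3,\dots$ we take for $\varphi_0$ the
sum of the functions already constructed. We use parameters $R_j,h_j,\eps_j$ and
$K_j=(R_j^{1/2}/h_j)^{1/8}$, and call the new function $\varphi^{(j)}$.

For (ii), first choose $\eps_j$ small. Then put $h_j=h(R_j)$ and take $R_j$ so
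large that the lemma applies and $\eps_j^2\log K_j\ge j$.

For (iii), put $h_j=R_j^{1/2-1/j}$ and $\eps_j=j(\log R_j)^{-1/2}$, so that
$\eps_j^2\log K_j=j/8$. Take $R_j$ so large that the lemma applies and
$\eps_j\,\omega(R_j^3)\le2^{-j}$.

In both cases we can make $R_j$ as large, and $\eps_j\le2^{-j}$ as small, as we
wish in terms of the earlier choices. We have $0\le\varphi^{(j)}\le2\eps_j$ on
$[-2,2]$. For fixed $R$ and $h$, dominated convergence shows that
$\cG_\Om(R,h)$ is continuous in $\Om$ for the Hausdorff metric. So we can arrange
that $\varphi=\sum_j\varphi^{(j)}$ satisfies
\[
\cG_{\Om[\varphi]}(R_j,h_j)^2\gc jR_j\qquad\text{for all }j.
\]
The second derivative of $\varphi^{(j)}$ has integral $2\eps_j$. Hence
$\varphi'$ is absolutely continuous and \eqref{kap} holds. This proves (ii).

These second derivatives have disjoint supports in $[-1/4,1/4]$, of measure
$O(K_j^{-5})=O(\eps_j)$. In case (iii), \eqref{kap} therefore gives
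\[
\int\kappa\,\omega(\kappa)\,ds\lc1+\sum_j\eps_j\,\omega(R_j^3)<\infty .
\]
Suppose the domain did not fail for $\log R$, or for some $R^\beta$ with
$0\le\beta<1/2$. Then \eqref{cover} would give
$\cG_{\Om[\varphi]}(R_j,h_j)^2=O(R_j)$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
Consider domains for which $H(\theta)=\rho^*(e^{i\theta})$ is smooth and
$\|H-1\|_{C^{10}}<1/4$. Their radius of curvature is $\varrho=H+H''\approx1$. By
Poisson summation and stationary phase we have, uniformly in this class and in
the sense of distributions on $t>1$,
\[
t^{-1/2}E_\Om(t)=\frac1\pi\Im\sum_{k\ne0}|k|^{-3/2}\varrho(\theta_k)^{1/2}
e(t\rho^*(k)-\tfrac18)+O(1/t).
\]
Suppose that $K\le R$ is large and that $R\rho^*(k)\in\bbZ$ for all $|k|\le K$.
We claim that
\begin{equation}\label{spike}
\int_{R-1}^R|E_\Om(t)|^2dt\gc R\log K .
\end{equation}
Fix a nonzero $w\ge0$ in $C_c^\infty(1,2)$. For dyadic $N$ with $2\le N\le K$ let
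$b_N=N^{1/2}\int t^{-1/2}E_\Om(t)\,w(N(R-t))\,dt$. Then
\[
b_N=\frac1\pi\Im\Big[e(-\tfrac18)N^{-2}\sum_{k\ne0}|k/N|^{-3/2}
\varrho(\theta_k)^{1/2}\,\widehat w(\rho^*(k/N))\Big]+O(N/K).
\]
The Riemann sum differs by $O(N^{-1/2})$ from the corresponding integral, which
is
\[
\int_\bbT(\varrho/H)^{1/2}d\theta\int_0^\infty u^{-1/2}\widehat w(u)\,du
=e(-\tfrac18)\int_\bbT(\varrho/H)^{1/2}d\theta\int\frac{w(s)}{\sqrt{2s}}\,ds .
\]
Hence $|b_N|\gc1$ for $C\le N\le K/C$. The test functions have equal $L^2$ norms
and disjoint supports in $[R-1,R]$. Bessel's inequality gives \eqref{spike}.

Now let $H$ be in our class, let $j\ge10$, and put $K=R^{1/(4j)}$. The directions
of the primitive vectors $p$ with $|p|\le K$ are $K^{-2}$-separated. By adding to
$H$ disjoint bumps of width $K^{-2}$ and height at most $1/R$, we can arrange
that $R|p|H(\theta_p)\in\bbZ$ for all these $p$. The perturbation has $C^j$ norm
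$O_j(R^{-1/2})$. If $R$ is large enough, the new domain is in our class, and by
\eqref{spike}
\[
\cG_\Om(R-1,h(R-1))^2\ge\frac{cR\log R}{j\,h(R-1)}\ge jR .
\]
Carry out this step for $j=10,11,\dots$. Make the perturbations so small that
they converge in $C^\infty$ and that, by continuity, half of each earlier lower
bound survives. The limit domain fails for $h(R)$.
\end{proof}

\end{document}
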